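\documentclass[a4paper,11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm1}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}

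\title{Globalizing infinitesimal actions on supermanifolds by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bergner's criteria for an infinitesimal action of a real or complex Lie supergroup to be globalizable. All the criteria are compared with a single cocycle condition, and the globalization is obtained by gluing copies of the given supermanifold. No leaf space is formed, and Palais' classical theorem is obtained as a special case instead of being used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Lie supergroup $\cG$ with connected underlying group $G$ and Lie superalgebra $\g=\g_0\oplus\g_1$, and a supermanifold $\cM$. Differentiating a local $\cG$-action on $\cM$ at the neutral element gives an infinitesimal action, that is, a homomorphism $\lambda:\g\to\Vect(\cM)$. Conversely, one would like to integrate a given $\lambda$ to a local action, and to know when $\cM$ can be enlarged so that the action becomes global.

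For manifolds, both problems were solved by Palais \cite{Palais} by means of the distribution on $G\times M$ spanned by the vector fields $X+\lambda(X)$. For supermanifolds, they were solved by Bergner \cite{Bergner}, who found that the holonomy of this distribution is an additional obstruction. Tuynman \cite{Tuynman} adapted Palais' arguments to DeWitt supermanifolds and obtained local actions and, in the univalent case, maximal ones.

We give new proofs of the two theorems of \cite{Bergner}, in both the smooth and the holomorphic category. All terms are defined in the text.

\begin{thm1}\label{thm:local}
Every infinitesimal action $\lambda:\g\to\Vect(\cM)$ is induced by a local action of $\cG$ on $\cM$. Two local actions which induce $\lambda$ and have the same domain are equal.
\end{thm1}

\begin{thm1}\label{thm:main}
For an infinitesimal action $\lambda:\g\to\Vect(\cM)$, the following are equivalent:
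\begin{enumerate}[(i)]
\item $\lambda$ is globalizable.
\item $\lambda_0=\lambda|_{\g_0}$ is globalizable, as an infinitesimal action of $G$ on $\cM$.
\item $\lambda$ is univalent.
\item Every leaf $\Sigma\subset G\times M$ projects injectively to $G$ and is holonomy free.
\item $\lambda$ is induced by a local action with maximally balanced domain.
\item For every $g\in G$, every transport from $g$ to $g$ is the identity on its domain.
\end{enumerate}
The injectivity in (iv) holds if and only if the underlying infinitesimal action $\tilde\lambda$ of $G$ on $M$ is globalizable.
\end{thm1}

Conditions (i)--(v) are Bergner's, and (vi) is added to organize the proof. A transport from $g$ to $h$ is a partially defined automorphism of $\cM$, obtained by following the distribution from $\{g\}\times\cM$ to $\{h\}\times\cM$ through finitely many charts. Condition (vi) says that the result does not depend on the route. The transports from $e$ to $g$ then fit together to form the action of $g$. These partial automorphisms are in turn the transition maps along which copies of $\cM$, one for each $g\in G$, are glued.

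In \cite{Bergner} the globalization is the space of leaves with the sheaf of invariant functions. That approach requires patching charts along paths, an identity principle and an extension lemma for invariant functions, a proof that the quotient is a supermanifold, the descent of the action to the quotient, and several theorems of Palais. None of these steps occurs here, since a space glued from copies of $\cM$ is a supermanifold from the outset. Beyond the basic theory of manifolds and supermanifolds, we quote only the inverse function theorem and the local flow of an even vector field.

Several ingredients have earlier sources. The distribution and the use of nested neighbourhoods of $e$ are due to Palais, and flat charts and their holonomy to Bergner. Transports are the usual holonomy transformations of a foliation; for classical infinitesimal actions they appear in Kamber and Michor \cite{KM}, together with maps $j_g$ like ours into the leaf space. Condition (vi) is an analogue of Mal'cev's associativity criterion for local groups (\cite{Malcev}, see also \cite{FM}). The gluing is the enveloping action of a partial action, due to Abadie \cite{Abadie} and to Kellendonk and Lawson \cite{KL}, carried out for supergroups. Our local existence proof is the familiar radial proof of the Frobenius theorem. The flow of one vector field with even and odd parameters is also used in \cite{GW} and \cite{Tuynman}.

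Section~\ref{sec:notation} fixes the notation. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:main} in Section~\ref{sec:global}. Section~\ref{sec:sc} treats simply-connected groups.

\section{Notation}\label{sec:notation}

Supermanifolds are ringed spaces as in \cite{Leites}, either smooth ($\K=\R$) or holomorphic ($\K=\C$). We write $M$ for the manifold underlying $\cM$, $\cV$ for the open subsupermanifold on an open set $V$, and $\tilde u$ for the map underlying a morphism $u$. Manifolds are second countable and, except for globalizations, Hausdorff. An \emph{open embedding} is an isomorphism onto an open subsupermanifold. Partially defined morphisms are composed on the largest open set where this is possible.

The elements of $\g$ are the right-invariant vector fields on $\cG$. A homogeneous basis of $\g$ is a frame of the tangent sheaf of $\cG$, and $\g_0$ is identified with the Lie algebra of $G$. Vector fields on a factor of a product are regarded as vector fields on the product. A morphism $f$ \emph{relates} $X$ to $Y$ if $X\circ f^*=f^*\circ Y$.

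Morphisms are often described by formulas. In these, $a,b,x,y$ are generalized points, i.e.\ morphisms from an arbitrary supermanifold, while $g,h,k,l\in G$ and $p,q\in M$ are ordinary points. If $u$ is defined on an open subset of a product $\cG\times\cS$, its \emph{slice} at $g$ is $u_g=u(g,\cdot)$. For $W\subseteq G\times M$ put $W_p=\{g\in G\mid (g,p)\in W\}$.

We use the following two facts, which hold in both categories.
\begin{itemize}
\item A morphism whose differential at a point is bijective is an open embedding near that point (see \cite{Leites} or \cite[\S4.4]{Varadarajan}).
\item Near any point, an even vector field $Z$ has a flow $\phi_r$, defined for small $r\in\K$ and smooth or holomorphic in all variables. It satisfies $\phi_0=\id$, $\phi_r\circ\phi_{r'}=\phi_{r+r'}$ and $\frac{d}{dr}\phi_r^*=\phi_r^*\circ Z=Z\circ\phi_r^*$ (see \cite{MS}, and \cite[\S\S2, 3, 5]{GW}).
\end{itemize}

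\begin{defi}
A \emph{local action} is a morphism $\varphi:\cW\to\cM$, where $W\subseteq G\times M$ is an open neighbourhood of $\{e\}\times M$ with all $W_p$ connected, such that
\begin{equation}\label{eq:action}
\varphi_e=\id,\qquad \varphi(ab,x)=\varphi(a,\varphi(b,x))\ \text{ wherever both sides are defined.}
\end{equation}
It \emph{induces} the infinitesimal action $\lambda_\varphi(X)=\iota_e^*\circ X\circ\varphi^*$, where $\iota_e(x)=(e,x)$. Its domain is \emph{maximally balanced} if $W_p=W_{\tilde\varphi(h,p)}\,h$ for all $(h,p)\in W$.
\end{defi}

Writing $a\cdot x$ for $\varphi(a,x)$, a local action with maximally balanced domain obeys the rule
\begin{equation}\label{eq:balanced}
\begin{gathered}
\text{if $b\cdot x$ is defined, then $a\cdot(b\cdot x)$ is defined exactly when $(ab)\cdot x$ is,}\\
\text{and the two are equal.}
\end{gathered}
\end{equation}
In particular, each $\varphi_g$ is then an open embedding with inverse $\varphi_{g^{-1}}$.

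\begin{defi}
A \emph{globalization} of $\lambda$ is a possibly non-Hausdorff supermanifold $\cM'$ containing $\cM$ as an open subsupermanifold, with an action $\chi:\cG\times\cM'\to\cM'$ which induces $\lambda$ on $\cM$ and satisfies $\tilde\chi(G\times M)=M'$. If one exists, $\lambda$ is \emph{globalizable}.
\end{defi}

\section{Infinitesimal and local actions}\label{sec:local}

From now on $\lambda$ is fixed. The vector fields $\hat X=X+\lambda(X)$, $X\in\g$, span a distribution $\cD$ on $\cG\times\cM$. It is involutive, because $[\hat X,\hat Y]=\widehat{[X,Y]}$.

\subsection{Solutions and flat charts}

\begin{defi}
Let $\cS$ be a supermanifold. A morphism $u$ from an open subset of $\cG\times\cS$ to $\cM$ is a \emph{solution} if it relates $X$ to $\lambda(X)$ for all $X\in\g$. Equivalently, $(\pi_\cG,u)$ relates $X$ to $\hat X$, where $\pi_\cG$ is the projection onto $\cG$.
\end{defi}

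\begin{lemma}\label{lem:formal}
\begin{enumerate}[(a)]
\item If $u$ is a solution, then so is $(a,y)\mapsto u(a\beta(y),\sigma(y))$, for any morphisms $\beta:\cS'\to\cG$ and $\sigma:\cS'\to\cS$.
\item Let $\varphi$ be defined on an open neighbourhood of $\{e\}\times M$ and satisfy \eqref{eq:action}. Then $\lambda_\varphi=\lambda$ if and only if $\varphi$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By right-invariance, $(a,y)\mapsto(a\beta(y),\sigma(y))$ relates $X$ to $X$.

(b) Apply $X$ to \eqref{eq:action} in the variable $a$ and put $a=e$. This gives $X\circ\varphi^*=\varphi^*\circ\lambda_\varphi(X)$, and $\varphi^*\circ\lambda_\varphi(X)$ determines $\lambda_\varphi(X)$ because $\varphi_e=\id$.
\end{proof}

\begin{defi}
Let $U\subseteq G$ be open and connected and let $V\subseteq M$ be open. A \emph{flat chart} is an open embedding $\psi=(\pi_\cG,u):\cU\times\cV\to\cG\times\cM$ which carries the distribution spanned by $\g$ to $\cD$.
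\end{defi}

The only section of $\cD$ which projects to $X$ is $\hat X$. Hence the last requirement says exactly that $u$ is a solution. We also refer to $u$ as a flat chart. Its slices $u_g$ are open embeddings. By Lemma~\ref{lem:formal}(a), $u(ak,\rho(x))$ is again a flat chart for every $k\in G$ and every open embedding $\rho$.

\begin{prop}[Existence]\label{prop:exist}
Let $(g,p)\in G\times M$, and let $\rho$ be an open embedding of a neighbourhood of $p$ into $\cM$. Then there is a flat chart $u$ on a neighbourhood $U\times V$ of $(g,p)$ with $u_g=\rho|_V$.
\end{prop}

\begin{proof}
By the preceding remark we may assume $\rho=\id$. Let $t=(t_i)$ be coordinates, even and odd, which identify a neighbourhood $\cU$ of $g$ with a neighbourhood of $0$ in $\K^{m|n}$. Over $\cU\times\cM$ the distribution $\cD$ has a frame $(D_i)$ with $D_it_j=\delta_{ij}$. Each $[D_i,D_j]$ lies in $\cD$ and annihilates all coordinates $t$, so it is zero.

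Let $v=(v_i)$ be the coordinates of a second copy of $\K^{m|n}$. Let $\phi_r$ be the flow, near $(0,g,p)$, of the even vector field $Z=\sum_i v_iD_i$ on $\K^{m|n}\times\cU\times\cM$. Since $[Z,D_i]=0$ and $[Z,\partial_{v_i}]=-D_i$, we have
\[
\frac{d}{dr}\Big(\phi_r^*\circ(\partial_{v_i}+rD_i)\circ\phi_{-r}^*\Big)
=\phi_r^*\circ\big([Z,\partial_{v_i}+rD_i]+D_i\big)\circ\phi_{-r}^*=0 .
\]
Thus $\phi_r$ relates $\partial_{v_i}$ to $\partial_{v_i}+rD_i$. Fix a small $r\neq0$ and define, near $(g,p)$,
\[
\psi(t,x)=\mathrm{pr}_{\cU\times\cM}\big(\phi_r(t/r,g,x)\big).
\]
Then $\psi$ relates $\partial_{t_i}$ to $D_i$, and $\psi(0,x)=(g,x)$ because $Z$ vanishes along $v=0$. It follows that $\psi^*t_j=t_j$, so $\psi=(\pi_\cG,u)$ with $u_g=\id$. The differential of $\psi$ at $(g,p)$ is therefore bijective, and $\psi$ restricts to a flat chart.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
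Let $C\subseteq G$ be connected, let $s\in S$, and let $u,u'$ be solutions defined near $C\times\{s\}$. If $u_g=u'_g$ near $s$ for one $g\in C$, then $u=u'$ near $C\times\{s\}$.
\end{prop}

\begin{proof}
Let $C'$ be the set of $k\in C$ with $u_k=u'_k$ near $s$, and let $h\in C$ lie in its closure. As $M$ is Hausdorff, $\tilde u(h,s)$ and $\tilde u'(h,s)$ are the same point $q$. Take a flat chart $\psi$ whose image contains $(h,q)$ and write $\psi^{-1}=(\pi_\cG,F)$. Then $\hat X\circ F^*=0$ for all $X\in\g$. Hence the morphisms
\[
F(a,u(a,y))\quad\text{and}\quad F(a,u'(a,y))
\]
do not depend on $a$ on a small neighbourhood $U\times T$ of $(h,s)$ with $U$ connected. Since $U$ meets $C'$, they agree near $U\times\{s\}$. Applying $\psi$ gives $u=u'$ near $U\times\{s\}$. So $C'$ is open and closed in $C$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:law}
Let $\varphi$ be a solution on an open neighbourhood $W$ of $\{e\}\times M$ with $\varphi_e=\id$. Let $(h,p)\in W$ and $q=\tilde\varphi(h,p)$, and let $C$ be a connected subset of $W_q\cap W_ph^{-1}$ containing $e$. Then $\varphi(ab,x)=\varphi(a,\varphi(b,x))$ near $C\times\{(h,p)\}$.
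\end{cor}

\begin{proof}
By Lemma~\ref{lem:formal}(a) both sides are solutions, with $\cS=\cW$. They agree for $a=e$, so Proposition~\ref{prop:unique} applies.
\end{proof}

\subsection{Construction of a local action}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Uniqueness follows from Lemma~\ref{lem:formal}(b) and Proposition~\ref{prop:unique} with $C=W_p$.

For existence, let $B_r$ be the open ball of radius $r$ about $e$ for a right-invariant Riemannian metric on $G$. These balls are connected, $B_r^{-1}=B_r$, and $B_rB_{r'}\subseteq B_{r+r'}$. Consider all pairs $(r,V)$ for which there is a solution $u$ on $B_{3r}\times V$ with $u_e=\id$. The sets $V$ cover $M$ by Proposition~\ref{prop:exist}. By Proposition~\ref{prop:unique} these solutions agree on overlaps, so they define a solution $\varphi$ on $W'=\bigcup B_{3r}\times V$.

We claim that the restriction of $\varphi$ to $W=\bigcup B_r\times V$ is a local action; it then induces $\lambda$ by Lemma~\ref{lem:formal}(b). Each $W_p$ is a union of balls about $e$, hence connected. Suppose that $(h,p)$, $(gh,p)$ and $(g,q)$ lie in $W$, where $q=\tilde\varphi(h,p)$. Choose $r$ and $r'$ with
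\[
h,\,gh\in B_r,\qquad B_{3r}\subseteq W'_p,\qquad g\in B_{r'}\subseteq W'_q .
\]
The ball $C=B_{2r}\cap B_{r'}$ contains $e$ and $g=(gh)h^{-1}$, and it lies in $W'_q\cap W'_ph^{-1}$. Corollary~\ref{cor:law}, applied on $W'$, gives \eqref{eq:action} near $(g,h,p)$.
\end{proof}

\section{Globalizations}\label{sec:global}

\subsection{Transports, holonomy and univalence}

Reducing the vector fields $\lambda(X)$, $X\in\g_0$, gives the underlying infinitesimal action $\tilde\lambda$ of $G$ on $M$. A \emph{leaf} is a maximal connected integral manifold of its distribution on $G\times M$, and $\Sigma_{(g,p)}$ is the leaf through $(g,p)$. Right translations in the factor $G$ preserve this distribution, so they permute the leaves. The \emph{plaques} of a flat chart $\psi$ are the sets $\tilde\psi(U\times\{p\})$, $p\in V$. They are pairwise disjoint, and each of them is a graph over $U$ and a connected open subset of a leaf.

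\begin{defi}
A \emph{step} from $g$ to $h$ is an isomorphism $u_h\circ u_g^{-1}$ between open subsupermanifolds of $\cM$, where $u$ is a flat chart with $g,h\in U$. A \emph{transport} from $g$ to $h$ is a composition $\tau_n\circ\dots\circ\tau_1$, $n\geq 1$, where $\tau_i$ is a step from $g_{i-1}$ to $g_i$, with $g_0=g$ and $g_n=h$.
\end{defi}

Transports can be composed, and the inverse of a transport from $g$ to $h$ is a transport from $h$ to $g$.

Let $\gamma=(\gamma_G,\gamma_M)$ be a path in a leaf from $(g,p)$ to $(h,q)$. Cut it into finitely many pieces, each contained in a plaque of some flat chart, and compose the corresponding steps. The germ at $p$ of the resulting transport is the \emph{holonomy} $\Phi(\gamma)$.

\begin{lemma}\label{lem:hol}
The germ $\Phi(\gamma)$ depends only on $\gamma$. The germs at $p$ of the transports from $g$ to $h$ which send $p$ to $q$ are exactly the holonomies of the paths in a leaf from $(g,p)$ to $(h,q)$. In particular, such a transport exists if and only if $(h,q)\in\Sigma_{(g,p)}$.
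\end{lemma}

\begin{proof}
Cutting a piece further without changing its chart does not alter the composition. For the first claim we may therefore assume that $\gamma$ lies in a plaque of $u$ and in a plaque of $u'$. The solutions $u(a,u_g^{-1}(x))$ and $u'(a,(u'_g)^{-1}(x))$ are defined near $\gamma_G([0,1])\times\{p\}$ and agree for $a=g$. By Proposition~\ref{prop:unique} they agree for $a=h$, near $p$.

A step from $g$ to $h$ sends $p$ to $q$ exactly when $(g,p)$ and $(h,q)$ lie in the same plaque of its chart. As plaques are path connected, the second claim follows.
\end{proof}

\begin{defi}
A leaf is \emph{holonomy free} if $\Phi(\gamma)$ is the germ of the identity for every closed path $\gamma$ in it. The infinitesimal action $\lambda$ is \emph{univalent} if every path $\gamma$ in a leaf lies in the image of a flat chart $(\pi_\cG,u)$ with $u_{\gamma_G(0)}=\id$.
\end{defi}

\begin{rmk}
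These are the notions of \cite{Bergner}. There the holonomy of a closed path at $(g,p)$ is computed with charts chosen so that the first has slice $\id$ at $g$ and consecutive ones agree on their overlap. Our composition then telescopes to the slice of the last chart at $g$, which is the definition given there.
\end{rmk}

\begin{ex}[from \cite{Bergner}]
Let $\R/2\pi\Z$ act infinitesimally on $\R^{0|2}$ by $\theta_1\partial_{\theta_2}$. Going once around the circle gives the transport $(\theta_1,\theta_2)\mapsto(\theta_1,\theta_2+2\pi\theta_1)$. So (vi) fails, although $M$ is a point.
\end{ex}

\subsection{The criteria for globalizability}

We prove Theorem~\ref{thm:main} by the two cycles
\[
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(vi)}\Rightarrow\text{(v)}\Rightarrow\text{(i)}
\qquad\text{and}\qquad
\text{(vi)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(vi)}.
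\]
The next three propositions contain all but the immediate implications.

\begin{prop}\label{prop:necessary}
If $\lambda_0$ has a globalization $\chi:G\times\cM'\to\cM'$, then every transport from $g$ to $h$ is a restriction of $\chi_{hg^{-1}}$. In particular, (ii) implies (vi).
\end{prop}

\begin{proof}
Let $u$ be a flat chart and $(g,p)\in U\times V$. Near $(g,p)$ in $G\times\cV$, both $u(a,x)$ and $\chi(ag^{-1},u_g(x))$ take values in $\cM$. They are solutions for $\lambda_0$, the first by restriction from $\cG$ to $G$ and the second by Lemma~\ref{lem:formal}. They agree for $a=g$, hence near $(g,p)$ by Proposition~\ref{prop:unique}. So the germ of $\chi_g^{-1}\circ u_g$ at $p$ is a locally constant, hence constant, function of $g\in U$. This proves the claim for steps, and it follows for their compositions.
\end{proof}

Note that uniqueness was used only for solutions with values in $\cM$, so $M'$ need not be Hausdorff.

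\begin{prop}\label{prop:balanced}
Condition (vi) implies (v) and (iii).
\end{prop}

\begin{proof}
Let $W$ be the set of all $(g,p)$ such that some transport from $e$ to $g$ is defined at $p$. By Lemma~\ref{lem:hol}, $W_p=\pi_G(\Sigma_{(e,p)})$, which is connected and contains $e$. Two transports $\tau,\tau'$ from $e$ to $g$ agree wherever both are defined, by (vi) applied to $\tau'\circ\tau^{-1}$.

Consider the flat charts $u$ such that $u_h$ is a transport from $e$ to $h$ for every $h\in U$. Their domains lie in $W$. They also cover $W$: if a transport $\tau$ from $e$ to $g$ is defined at $p$, Proposition~\ref{prop:exist} gives a flat chart around $(g,p)$ with $u_g=\tau|_V$, and then $u_h=(u_h\circ u_g^{-1})\circ\tau$. On the overlap of two such charts the slices agree, so the charts agree by Proposition~\ref{prop:unique}. Hence $W$ is open, and the charts define a solution $\varphi:\cW\to\cM$. Every transport from $e$ to $g$ is a restriction of $\varphi_g$. Therefore $\varphi_e=\id$ by (vi), and Lemma~\ref{lem:hol} gives
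\begin{equation}\label{eq:graph}
\Sigma_{(e,p)}=\{(g,\tilde\varphi(g,p))\mid g\in W_p\}.
\end{equation}

Let $(h,p)\in W$ and $q=\tilde\varphi(h,p)$. The leaf $\Sigma_{(e,p)}=\Sigma_{(h,q)}$ is the right translate of $\Sigma_{(e,q)}$ by $h$. Projecting to $G$ gives $W_p=W_qh$. Corollary~\ref{cor:law} with $C=W_q$ now shows that $\varphi$ is a local action. It induces $\lambda$ by Lemma~\ref{lem:formal}(b), so (v) holds.

For (iii), let $\gamma$ be a path in a leaf. After a right translation we may assume $\gamma(0)=(e,p)$. The set $\gamma_G([0,1])\times\{p\}\subseteq W$ is compact and connected, so it has a neighbourhood $U\times V\subseteq W$ with $U$ connected. On this neighbourhood $(\pi_\cG,\varphi)$ is a local isomorphism by construction, and its underlying map is injective by \eqref{eq:balanced}. So it is a flat chart, and its image contains $\gamma$ by \eqref{eq:graph}.
\end{proof}

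\begin{prop}\label{prop:glue}
Condition (v) implies (i).
\end{prop}

\begin{proof}
Write $a\cdot x=\varphi(a,x)$ for a local action as in (v). Take one copy of $\cM$ for each $g\in G$, and glue copy $g$ to copy $h$ along $\varphi_{h^{-1}g}$. The cocycle condition is \eqref{eq:balanced}. The result is a ringed space $\cM'$ covered by open embeddings $j_g:\cM\to\cM'$, with
\begin{equation}\label{eq:glue}
j_g(x)=j_h(y)\iff (h^{-1}g)\cdot x\text{ is defined and equals }y .
\end{equation}

Define a morphism $J:\cG\times\cM\to\cM'$ by
\[
J(a,x)=j_k\big((k^{-1}a)\cdot x\big)\quad\text{on the open set }kW=\{(kg,p)\mid (g,p)\in W\}.
\]
These sets cover $G\times M$. On $kW\cap lW$ we have $(l^{-1}k)\cdot((k^{-1}a)\cdot x)=(l^{-1}a)\cdot x$ by \eqref{eq:balanced}, so the two definitions agree by \eqref{eq:glue}. Clearly $J_g=j_g$, and \eqref{eq:balanced} gives
\begin{equation}\label{eq:J}
J(a,b\cdot x)=J(ab,x)\quad\text{whenever $b\cdot x$ is defined.}
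\end{equation}
Countably many sets $kW$ cover $G\times M$, so countably many copies of $M$ cover $M'$. Thus $\cM'$ is a second countable, possibly non-Hausdorff, supermanifold.

By \eqref{eq:glue} and \eqref{eq:J}, the formula
\[
\chi(a,j_g(x))=J(ag,x)
\]
defines a morphism $\chi:\cG\times\cM'\to\cM'$, and $\chi_e=\id$. Locally $\chi(b,j_g(x))=j_k((k^{-1}bg)\cdot x)$ for some $k$, and then
\[
\chi\big(a,\chi(b,j_g(x))\big)=J\big(ak,(k^{-1}bg)\cdot x\big)=J(abg,x)=\chi(ab,j_g(x)).
\]
So $\chi$ is an action. Identify $\cM$ with its image under $j_e$. Then $\chi=\varphi$ on $\cW$, so $\chi$ induces $\lambda$ on $\cM$. Finally, $\chi_g|_\cM=j_g$, so the translates of $M$ cover $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restricting an action from $\cG$ to $G$ shows (i)$\Rightarrow$(ii). In view of the three propositions, two implications remain.

(iii)$\Rightarrow$(iv). Let $\gamma$ be a path in a leaf from $(g,p)$ to $(g,q)$. It lies in the image of a flat chart $u$. The plaques of $u$ are disjoint and open in their leaves, so $\gamma$ stays in one of them. Hence $\Phi(\gamma)$ is the germ of $u_g\circ u_g^{-1}=\id$. In particular $q=p$, and both parts of (iv) follow.

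(iv)$\Rightarrow$(vi). Let $\tau$ be a transport from $g$ to $g$ which is defined at $p$. By Lemma~\ref{lem:hol}, its germ at $p$ is the holonomy of a path in a leaf from $(g,p)$ to $(g,\tilde\tau(p))$. This path is closed, because the leaf projects injectively to $G$. So the germ is the identity.

For the last assertion, apply the equivalence (i)$\Leftrightarrow$(vi) to $\tilde\lambda$. A morphism of ordinary manifolds is determined by its values at points. By Lemma~\ref{lem:hol}, condition (vi) for $\tilde\lambda$ therefore says exactly that every leaf projects injectively to $G$.
\end{proof}

\section{Simply-connected Lie supergroups}\label{sec:sc}

The same construction yields Bergner's result on global actions.

\begin{cor}
Let $G$ be simply-connected. If $\tilde\lambda$ is induced by an action of $G$ on $M$, then $\lambda$ is induced by an action of $\cG$ on $\cM$.
\end{cor}

\begin{proof}
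The graphs of the orbit maps $G\to M$ are connected, open in their leaves, and partition $G\times M$. So they are the leaves, and each leaf projects diffeomorphically onto $G$. Any closed path in a leaf can thus be contracted within it. Cut the contraction into squares, each mapped into a plaque. The boundary of every square has trivial holonomy, hence so does the path. Thus (iv), and with it (vi), holds. The local action of Proposition~\ref{prop:balanced} has $W_p=\pi_G(\Sigma_{(e,p)})=G$ for all $p$, so it is global.
\end{proof}

The corollaries of \cite{Bergner} on relatively compact supports and on complete generators follow from this, as they do there, by the corresponding theorems of \cite{Palais} for $\tilde\lambda$.

\end{document}
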